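# Third-Order Asymptotics for Universal Fixed-to-Variable Source Coding: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosut and Sankar determined the optimal third-order coding rate for universal fixed-to-variable compression of memoryless sources on $m$ letters. The coefficient of $\frac{\log n}{n}$ is $\frac{m-3}{2}$ for general codes and $\frac{m-1}{2}$ for prefix codes. A short proof of both results is given, in which the only limit theorem is the scalar Berry–Esseen inequality. Achievability for the Type Size code is reduced to a geometric series. Both converses are derived from one bound on the size of a set that is likely under many sources, with no use of manifolds or Laplace's approximation. The remainder in the prefix converse is also improved from $O(\frac{\log\log n}{n})$ to $O(\frac1n)$.

## I. Introduction

A compressor that works on short blocks of data has little opportunity to learn the statistics of its source. The cost of not knowing them appears in the third term of the coding rate. For an i.i.d. source with distribution $P$, the rate needed at blocklength $n$, when it may be exceeded with probability $\epsilon$, has the form

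$$H(P)+\sqrt{\frac{V(P)}{n}}\,Q^{-1}(\epsilon)+c\,\frac{\log n}{n}+O\!\left(\frac1n\right).$$

When $P$ is known, $c=-1/2$ [2], [3]. Kosut and Sankar [1] showed that when $P$ is unknown and has a support of size $m$, the optimal coefficient is

$$c=\frac{m-3}{2}\quad\text{for general codes},\qquad c=\frac{m-1}{2}\quad\text{for prefix codes}.$$

These coefficients are attained by their Type Size code and by a Two-Stage code, respectively. The corresponding results for expected length are in [5] and [4].

The proof in [1] has four substantial steps, listed in Table I. Iri and Kosut [7] extended the result for general codes to exponential families, again using volume estimates and Laplace's approximation on a manifold. More recently, Theocharous, Gavalakis, and Kontoyiannis [8] analyzed a code that orders sequences by empirical entropy, for exponentially small $\epsilon$. Their achievability bound rests on a two-sided count of the sequences with small empirical entropy, which they describe as the most technical part of their paper. They do not prove a universal converse.

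We replace each of the four steps with a short elementary argument. The resulting statements are Theorems 5, 6, 8, and 9. Theorem 8 is the level-set form of the converse in [1], valid at every blocklength. Theorem 9 is stronger than its counterpart in [1], which has a remainder of order $\frac{\log\log n}{n}$.

**Table I.** The four main steps.

| Step | Method in [1] | Method here |
|---|---|---|
| Distribution of the empirical entropy | Central limit theorem for functions of random vectors [6] | Split the block in half (Lemma 1) |
| Counting sequences in small type classes | Volumes of neighborhoods of level sets | A geometric series (Lemma 4) |
| General converse | Laplace's approximation on a manifold | A finite grid and Pinsker's inequality (Lemma 7) |
| Prefix converse | An auxiliary code, two separate bounds, and a linear program | Lemma 7 summed over codeword lengths (Theorem 9) |

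Several ideas come from earlier work. The Type Size code, the role of the empirical entropy, and the idea of averaging over sources with equal second-order rate are all from [1]. Grids of spacing $n^{-1/2}$ are familiar in universal coding from Rissanen's converse [9], and Lemma 7 ends with the usual information-spectrum counting step, as in [3]. Lemma 1 follows a standard plan for nonlinear statistics, which is to bound the probability that a sum falls in an interval of random length; see Chen and Shao [10]. Here convexity of the divergence makes that bound immediate. The Poisson representation in Lemma 3 is classical. Lemma 4 is an analogue, for type class size, of the upper bound in the count of [8]. No result of [1], [6]–[8], or [10] is used in the proofs.

Sec. II fixes the notation and lists the textbook facts we need. Sec. III contains the estimates on empirical entropy and type class size. The two codes are analyzed in Sec. IV, the converses are proved in Sec. V, and Sec. VI concludes.

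## II. Problem Setup

Let $\mathcal X$ be a finite alphabet, and let logarithms be to base 2. A distribution $P$ has support $\mathcal X_P$. Its entropy $H(P)$ and varentropy $V(P)$ are the mean and variance of $-\log P(X)$ for $X\sim P$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation when $X^n\sim P^n$, and $Q$ for the standard Gaussian tail function. The type of $x^n$ is $t_{x^n}$, and $T_t$ is the set of sequences of type $t$.

A *code* is an injective map $\phi:\mathcal X^n\to\{0,1\}^\star$, where the empty string is allowed. It is a *prefix code* if no codeword is a prefix of another. Let $\ell$ denote string length, and fix $\epsilon\in(0,1)$. The $\epsilon$-rate of $\phi$ is

$$R(\phi;\epsilon,P)=\min\left\{\frac kn:\ k\in\mathbb Z,\ \mathbb P\big(\ell(\phi(X^n))>k\big)\le\epsilon\right\}.$$

We abbreviate the first two terms of the expansion by

$$J(P):=H(P)+\sqrt{\frac{V(P)}{n}}\,Q^{-1}(\epsilon),$$

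which depends on $n$.

Fix a support $\bar{\mathcal X}=\{1,\dots,m\}\subseteq\mathcal X$ with $m\ge2$. Let $\mathcal P^\circ$ be the set of non-uniform distributions with this support, that is, those with $V(P)>0$. Uniform distributions are treated in Remark 1. Throughout, $\mathcal K$ is a nonempty compact subset of $\mathcal P^\circ$, possibly a single point. Interiors are taken relative to the simplex on $\bar{\mathcal X}$. Constants, $O(\cdot)$ terms, and the meaning of "large $n$" may depend on $\mathcal X$, $\epsilon$, and $\mathcal K$. They never depend on the code or on which $P\in\mathcal K$ is the source.

We use the following standard facts [11], [12]. If $P$ has support $\bar{\mathcal X}$ and $x^n\in\bar{\mathcal X}^n$ has type $t$, then

$$P^n(x^n)=2^{-nH(t)-nD(t\|P)},\qquad |T_t|\ge(n+1)^{-m}\,2^{nH(t)}. \tag{1}$$

The divergence $D(t\|P)$ is convex in $t$. By Pinsker's inequality and $\ln v\le v-1$,

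$$\frac12\|t-P\|_1^2\le(\ln2)\,D(t\|P)\le\sum_{x\in\bar{\mathcal X}}\frac{(t(x)-P(x))^2}{P(x)}. \tag{2}$$

Stirling's bounds are $\sqrt{2\pi k}\,(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$ for $k\ge1$. Kraft's inequality states that $\sum_{x^n}2^{-\ell(\phi(x^n))}\le1$ for a prefix code.

Finally, let $S$ be a sum of $n$ i.i.d. variables with mean $\mu$, variance $\sigma^2>0$, and third absolute central moment $\rho$. The Berry–Esseen inequality [12, Sec. XVI.5] states that, for all real $a$,

$$\left|\mathbb P(S>a)-Q\!\left(\frac{a-n\mu}{\sigma\sqrt n}\right)\right|\le\frac{3\rho}{\sigma^3\sqrt n}.$$

## III. Preliminary Results

### A. Distribution of the Empirical Entropy

Let $S_n:=-\log P^n(X^n)$, which is a sum of i.i.d. terms. On $\mathcal K$, the varentropy is bounded away from zero and the third moment is bounded. Hence there is a constant $B_0$ such that, for all $n\geq 1$, $P\in\mathcal K$, and real $a$,

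$$\left|\mathbb P(S_n>a)-Q\!\left(\frac{a-nH(P)}{\sqrt{nV(P)}}\right)\right|\le\frac{B_0}{\sqrt n}. \tag{3}$$

Since $|Q'|\le1$, subtracting two instances of (3) gives a constant $B_1$ such that

$$\mathbb P(a<S_n\le a+w)\le\frac{B_1(1+w)}{\sqrt n}\qquad\text{for all } a\in\mathbb R,\ w\ge0. \tag{4}$$

The first lemma transfers (3) from $S_n$ to the empirical entropy.

**Lemma 1.** *There is a constant $B$ such that, for all $n\ge2$, $P\in\mathcal K$, and real $a$,*

$$\mathbb P\big(nH(t_{X^n})\le a<S_n\big)\le\frac{B}{\sqrt n}.$$

*Proof.* Split $X^n$ into two blocks of lengths $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$, both at least $n/3$. Let $t_1,t_2$ be their types, and put $Z_i=n_iD(t_i\|P)$. By (1) and convexity,

$$S_n-nH(t_{X^n})=nD(t_{X^n}\|P)\le Z_1+Z_2.$$

So the event in the lemma implies that $a<S_n\le a+2Z_i$ for $i=1$ or $i=2$.

Condition on block $i$. Then $Z_i$ is fixed, and $S_n$ is a constant plus a copy of $S_{n-n_i}$ that depends only on the other block. Applying (4) and averaging gives

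$$\mathbb P(a<S_n\le a+2Z_i)\le B_1(1+2\,\mathbb EZ_i)\sqrt{3/n}.$$

The variance of $t_i(x)$ is $P(x)(1-P(x))/n_i$, so (2) gives $\mathbb EZ_i\le(m-1)\log e$. Summing over $i=1,2$ proves the lemma. ∎

**Corollary 2.** *There is a constant $c_0$ such that, for large $n$ and all $P\in\mathcal K$,*

$$\mathbb P\big(S_n>nJ(P)+c_0\big)\le\epsilon, \tag{5}$$

$$\mathbb P\big(nH(t_{X^n})>nJ(P)-c_0\big)\ge\epsilon+\frac1{\sqrt n}. \tag{6}$$

*Proof.* Let $z=Q^{-1}(\epsilon)$, and set

$$\kappa=\frac{\min_{|y-z|\le1}|Q'(y)|}{\max_{P\in\mathcal K}\sqrt{V(P)}},\qquad c_0=\frac{B_0+B+1}{\kappa}.$$

For large $n$ we have $c_0/\sqrt{nV(P)}\le1$. By the mean value theorem, $Q\big(z+c_0/\sqrt{nV(P)}\big)$ is then below $\epsilon$, and $Q\big(z-c_0/\sqrt{nV(P)}\big)$ is above $\epsilon$, each by at least $(B_0+B+1)/\sqrt n$. Now (5) follows from (3), and (6) follows from (3) and Lemma 1. ∎

### B. Type Class Size

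We first bound the probability of a single type class. The bound holds for all types, so atypical types need no separate treatment.

**Lemma 3.** *If $P$ has support $\bar{\mathcal X}$ and $t$ is a type on $\bar{\mathcal X}$, then*

$$P^n(T_t)\le e\,n^{-(m-1)/2}\prod_{x\in\bar{\mathcal X}}P(x)^{-1/2}.$$

*Proof.* Let $p_\lambda(k)=e^{-\lambda}\lambda^k/k!$. We claim that $p_\lambda(k)\le\lambda^{-1/2}$ for all $k$. This is trivial for $\lambda\le1$. For $\lambda>1$, the maximum is at $k=\lfloor\lambda\rfloor\ge\lambda/2$, where Stirling's bound gives

$$p_\lambda(k)\le p_k(k)\le(2\pi k)^{-1/2}\le\lambda^{-1/2}.$$

Stirling's bound also gives $p_n(n)\ge1/(e\sqrt n)$. The lemma follows by substituting these bounds into the identity

$$P^n(T_t)=\frac{1}{p_n(n)}\prod_{x\in\bar{\mathcal X}}p_{nP(x)}\big(nt(x)\big).\qquad∎$$

For $t=t_{X^n}$ we have $|T_t|=P^n(T_t)\,2^{S_n}$. Hence Lemma 3 and (5) give a constant $c_1$ such that, for large $n$ and all $P\in\mathcal K$,

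$$\mathbb P\big(|T_{t_{X^n}}|\le\tau_P\big)\ge1-\epsilon,\qquad\text{where}\quad\log\tau_P:=nJ(P)-\frac{m-1}{2}\log n+c_1. \tag{7}$$

Next we count the sequences whose class has size at most $\tau$. There are of order $n^{m-1}$ types, so the obvious bound is of order $n^{m-1}\tau$. The following lemma saves a factor of $n$.

**Lemma 4.** *Let $\delta>0$, and suppose that $(n+1)^m\le2^{n\delta}$ and $0<\tau\le2^{n(\log m-2\delta)}$. Then*

$$\big|\{x^n\in\bar{\mathcal X}^n:|T_{t_{x^n}}|\le\tau\}\big|\le\frac{m^2}{1-2^{-\delta}}\,(n+1)^{m-2}\,\tau.$$

*Proof.* Let $t$ be a type on $\bar{\mathcal X}$ with $|T_t|\le\tau$, and write $N_x=nt(x)$. By (1),

$$-\log\max_xt(x)\le H(t)\le\log m-\delta.$$

Thus some letter $x$ has $t(x)\ge2^\delta/m$. Some other letter $y$ has $t(y)\le1/m$, and so $N_y\le2^{-\delta}N_x$.

Choose one such pair $(x,y)$ for each of these types. Group the types according to this pair and the counts of the other $m-2$ letters. There are at most $m^2(n+1)^{m-2}$ groups.

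Within a group, $N_x+N_y$ is fixed. Start from the member with the largest $N_y$. Every other member is reached by repeating the move $(N_x,N_y)\mapsto(N_x+1,N_y-1)$. Since $|T_t|$ is a multinomial coefficient, each move multiplies it by

$$\frac{N_y}{N_x+1}\le2^{-\delta}.$$

The class sizes in a group therefore sum to at most $\tau(1+2^{-\delta}+2^{-2\delta}+\cdots)=\tau/(1-2^{-\delta})$. ∎

## IV. Achievable Schemes

Both codes begin with a header of $|\mathcal X|$ bits that identifies the support of $t_{x^n}$. Neither code depends on $P$, $\bar{\mathcal X}$, or $\epsilon$.

### A. Two-Stage Code

Suppose the header announces $m'$ letters. The Two-Stage code $\phi_n^{\mathsf{2S}}$ next describes the type $t$ with $\lceil(m'-1)\log(n+1)\rceil$ bits. It then gives the index of $x^n$ in $T_t$ with $\lceil\log|T_t|\rceil$ bits. The length of each field is determined by the earlier fields, so this is a prefix code.

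**Theorem 5.** *Uniformly over $P\in\mathcal K$,*

$$R(\phi_n^{\mathsf{2S}};\epsilon,P)\le J(P)+\frac{m-1}{2}\frac{\log n}{n}+O\!\left(\frac1n\right).$$

*Proof.* Almost surely $m'\le m$. By (7), with probability at least $1-\epsilon$ the codeword length is at most

$$|\mathcal X|+(m-1)\log(n+1)+\log\tau_P+2=nJ(P)+\frac{m-1}{2}\log n+O(1).\qquad∎$$

### B. Type Size Code

The Type Size code $\phi_n^{\mathsf{TS}}$ of [1] lists the sequences having the announced support in nondecreasing order of type class size, with ties broken arbitrarily. For the $j$th sequence in this list, the header is followed by the $j$th string of $\emptyset,0,1,00,01,\dots$. That string has length $\lfloor\log j\rfloor$.

**Theorem 6.** *Uniformly over $P\in\mathcal K$,*

$$R(\phi_n^{\mathsf{TS}};\epsilon,P)\le J(P)+\frac{m-3}{2}\frac{\log n}{n}+O\!\left(\frac1n\right).$$

*Proof.* Define $\delta>0$ by $3\delta=\log m-\max_{P\in\mathcal K}H(P)$. For large $n$, the hypotheses of Lemma 4 hold with $\tau=\tau_P$ for every $P\in\mathcal K$.

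By (7), with probability at least $1-\epsilon$ we have $X^n\in\bar{\mathcal X}^n$ and $|T_{t_{X^n}}|\le\tau_P$. Every sequence that precedes $X^n$ in its list then has the same two properties. So Lemma 4 bounds the position of $X^n$, and the codeword length is at most

$$(m-2)\log n+\log\tau_P+O(1)=nJ(P)+\frac{m-3}{2}\log n+O(1).\qquad∎$$

**Remark 1.** Taking $\mathcal K=\{P\}$ covers every source with $V(P)>0$. In the remaining case, $P$ is uniform on $m\ge1$ letters and $S_n=nJ(P)=n\log m$ almost surely. Lemma 3 also holds for $m=1$ and still gives (7), so Theorem 5 remains true. Theorem 6 remains true for $m\ge3$, because the codeword length is at most $|\mathcal X|+n\log m$. For a uniform source with $m\le2$, no code meets the bound of Theorem 6, since every code satisfies $2^{nR+1}\ge(1-\epsilon)m^n$. These sources must therefore be excluded. In [1] they are excluded implicitly, through a lemma that assumes $V(P)>0$.

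## V. Converse Results

A code must fit the likely sequences of many sources into one set of short codewords. There are of order $n^{(m-2)/2}$ distinguishable sources with $J(P)=\Gamma$, and each of them requires of order $2^{n\Gamma}/\sqrt n$ sequences. Sec. V-A shows that these requirements add, up to a constant factor. The two converses then follow by counting codewords.

### A. Sets That Are Likely Under Many Sources

**Lemma 7.** *Suppose $\mathcal K$ has an interior point $P_0$. There are constants $\eta,\beta>0$ such that the following holds for large $n$ and all $\Gamma$ with $|\Gamma-H(P_0)|\le\eta$. The set*

$$\mathcal L_\Gamma:=\{P\in\mathcal K:J(P)=\Gamma\}$$

*is nonempty, and every $A\subseteq\mathcal X^n$ with $P^n(A)\ge1-\epsilon$ for all $P\in\mathcal L_\Gamma$ satisfies*

$$|A|\ge\beta\,n^{(m-3)/2}\,2^{n\Gamma}.$$

*Proof.* We first construct a finite family of sources in $\mathcal L_\Gamma$. Since $P_0$ is not uniform, we may label the letters so that $P_0(1)>P_0(2)$. For real $s$ and $u=(u_3,\dots,u_m)$, let

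$$P_{s,u}=P_0+\Big(-s-\sum_{x=3}^m u_x,\ s,\ u_3,\dots,u_m\Big).$$

The derivative of $H(P_{s,0})$ at $s=0$ is $\log\frac{P_0(1)}{P_0(2)}>0$. Hence we can choose a small $\sigma>0$, and then by continuity a small $\eta>0$, so that for every $u\in[0,\eta]^{m-2}$ the segment $\{P_{s,u}:|s|\le\sigma\}$ lies in $\mathcal K$ and

$$H(P_{-\sigma,u})<H(P_0)-2\eta,\qquad H(P_{\sigma,u})>H(P_0)+2\eta.$$

For large $n$ we have $|J-H|\le\eta$ on $\mathcal K$. By the intermediate value theorem, each of these segments then contains a point of $\mathcal L_\Gamma$. Choose one and call it $P_u$. We keep only those $u$ in the grid

$$U=[0,\eta]^{m-2}\cap n^{-1/2}\mathbb Z^{m-2},\qquad|U|\ge(\eta\sqrt n)^{m-2}.$$

For $m=2$, the grid is a single point and the products below are empty.

Next we bound the total probability that this family assigns to one sequence. Let $x^n\in\bar{\mathcal X}^n$ have type $t$, and put $v_x=\sqrt n\,(t(x)-P_0(x))$. Keeping only the letters $3,\dots,m$ in the lower bound of (2) gives

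$$2^{-nD(t\|P_u)}\le\prod_{x=3}^m e^{-(v_x-\sqrt n\,u_x)^2/2}.$$

The sum of a nonnegative unimodal function over the integers is at most its maximum plus its integral. Thus $\sum_{j\in\mathbb Z}e^{-(v-j)^2/2}\le1+\sqrt{2\pi}<4$ for every real $v$. With (1), this yields

$$\sum_{u\in U}P_u^n(x^n)\le4^{m-2}\,2^{-nH(t_{x^n})}. \tag{8}$$

For $x^n\notin\bar{\mathcal X}^n$ the left side is zero, so (8) holds for all $x^n$.

Finally, let $A'=\{x^n\in A:nH(t_{x^n})>n\Gamma-c_0\}$. Since $J(P_u)=\Gamma$, the hypothesis on $A$ and (6) give

$$P_u^n(A')\ge(1-\epsilon)+\Big(\epsilon+\frac1{\sqrt n}\Big)-1=\frac1{\sqrt n}.$$

Summing over $u$ and applying (8), we obtain

$$\frac{(\eta\sqrt n)^{m-2}}{\sqrt n}\le\sum_{x^n\in A'}\sum_{u\in U}P_u^n(x^n)\le4^{m-2}\,2^{c_0-n\Gamma}\,|A|.$$

This proves the lemma with $\beta=(\eta/4)^{m-2}2^{-c_0}$. ∎

### B. Converse for General Fixed-to-Variable Codes

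**Theorem 8.** *Fix $\Gamma\in(0,\log m)$. There is a finite constant $d_\Gamma$, depending only on $\mathcal X$, $m$, $\epsilon$, and $\Gamma$, such that for every $n$ and every code $\phi_n$,*

$$\sup_{P:\ \mathcal X_P=\bar{\mathcal X},\ J(P)=\Gamma}R(\phi_n;\epsilon,P)\ge\Gamma+\frac{m-3}{2}\frac{\log n}{n}-\frac{d_\Gamma}{n}.$$

*Proof.* Consider the segment from a point mass in $\bar{\mathcal X}$ to the uniform distribution on $\bar{\mathcal X}$. Apart from its endpoints it lies in $\mathcal P^\circ$. Both $H$ and $J$ are continuous on it, with values $0$ and $\log m$ at the endpoints. Hence the supremum is over a nonempty set for every $n$, and some $P_0\in\mathcal P^\circ$ has $H(P_0)=\Gamma$. Let $\mathcal K\subset\mathcal P^\circ$ be a compact neighborhood of $P_0$.

For large $n$, let $k=\max_{P\in\mathcal L_\Gamma}nR(\phi_n;\epsilon,P)$ and $A=\{x^n:\ell(\phi_n(x^n))\le k\}$. Then $P^n(A)\ge1-\epsilon$ for every $P\in\mathcal L_\Gamma$. Since $\phi_n$ is injective, $|A|<2^{k+1}$. Lemma 7 now gives

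$$\max_{P\in\mathcal L_\Gamma}nR(\phi_n;\epsilon,P)\ge n\Gamma+\frac{m-3}{2}\log n+\log\beta-1. \tag{9}$$

For the finitely many remaining $n$, use $R\ge0$ and enlarge $d_\Gamma$. ∎

### C. Converse for Prefix Codes

In a prefix code, codewords of all lengths draw on the same Kraft sum. Applying Lemma 7 at order $n$ different lengths therefore gains a factor of order $n$.

**Theorem 9.** *Suppose $\mathcal K$ has nonempty interior. For any sequence of prefix codes $\phi_n$,*

$$\sup_{P\in\mathcal K}\big[R(\phi_n;\epsilon,P)-J(P)\big]\ge\frac{m-1}{2}\frac{\log n}{n}-O\!\left(\frac1n\right).$$

*In particular, the same bound holds for the supremum over all $P$ with $\mathcal X_P=\bar{\mathcal X}$.*

*Proof.* Take $P_0$, $\eta$, and $\beta$ as in Lemma 7, and let $n$ be large. Put

$$r=\sup_{P\in\mathcal K}n\big[R(\phi_n;\epsilon,P)-J(P)\big],\qquad A_k=\{x^n:\ell(\phi_n(x^n))\le k\}.$$

The number $r$ is finite. There are at least $n\eta$ integers $k$ for which $\Gamma=(k-r)/n$ satisfies $|\Gamma-H(P_0)|\le\eta$. For each such $k$, every $P\in\mathcal L_\Gamma$ has $nR(\phi_n;\epsilon,P)\le n\Gamma+r=k$, and hence $P^n(A_k)\ge1-\epsilon$. By Lemma 7,

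$$2^{-k}|A_k|\ge\beta\,n^{(m-3)/2}\,2^{-r}.$$

Summing over these $k$ and using Kraft's inequality,

$$\eta\beta\,n^{(m-1)/2}\,2^{-r}\le\sum_{k\in\mathbb Z}2^{-k}|A_k|=\sum_{x^n}\ \sum_{k\ge\ell(\phi_n(x^n))}2^{-k}=2\sum_{x^n}2^{-\ell(\phi_n(x^n))}\le2.$$

Therefore $r\ge\frac{m-1}{2}\log n+\log(\eta\beta/2)$. ∎

The achievability and converse bounds now match to within a bounded number of bits.

**Corollary 10.** *If $\mathcal K$ has nonempty interior, then*

$$\inf_{\phi_n}\ \sup_{P\in\mathcal K}\ n\big[R(\phi_n;\epsilon,P)-J(P)\big]=\begin{cases}\frac{m-3}{2}\log n+O(1)&\text{over all codes},\\[4pt] \frac{m-1}{2}\log n+O(1)&\text{over prefix codes}.\end{cases}$$

*Proof.* The upper bounds are Theorems 6 and 5. The prefix lower bound is Theorem 9. The general lower bound is (9), whose derivation applies to any $\mathcal K$ with an interior point $P_0$ and $\Gamma=H(P_0)$. ∎

## VI. Concluding Remarks

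We have reproved the optimal third-order rates of Kosut and Sankar for general and prefix codes, with an $O(1/n)$ remainder in all four bounds. On the achievability side, the gap of $\log n$ bits between the two rates is the factor of $n$ saved by the geometric series in Lemma 4. On the converse side, it is the number of codeword lengths that share the Kraft sum in Theorem 9. Lemma 1 relies on the independence of the two half-blocks, so an extension to sources with memory would need a substitute for that step.

## References

[1] O. Kosut and L. Sankar, "Asymptotics and non-asymptotics for universal fixed-to-variable source coding," arXiv:1412.4444, Dec. 2014. Journal version: *IEEE Trans. Inf. Theory*, vol. 63, no. 6, 2017. Comparisons in the text refer to the 2014 version.

[2] V. Strassen, "Asymptotische Abschätzungen in Shannons Informationstheorie," in *Trans. Third Prague Conf. Information Theory*, 1964.

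[3] I. Kontoyiannis and S. Verdú, "Optimal lossless data compression: Non-asymptotics and asymptotics," *IEEE Trans. Inf. Theory*, vol. 60, no. 2, 2014.

[4] B. S. Clarke and A. R. Barron, "Information-theoretic asymptotics of Bayes methods," *IEEE Trans. Inf. Theory*, vol. 36, no. 3, 1990.

[5] A. Beirami and F. Fekri, "Fundamental limits of universal lossless one-to-one compression of parametric sources," in *Proc. IEEE Information Theory Workshop*, 2014.

[6] E. MolavianJazi and J. N. Laneman, "A second-order achievable rate region for Gaussian multi-access channels via a central limit theorem for functions," *IEEE Trans. Inf. Theory*, vol. 61, no. 12, 2015.

[7] N. Iri and O. Kosut, "Fine asymptotics for universal one-to-one compression of parametric sources," arXiv:1612.06448, 2016.

[8] A. Theocharous, L. Gavalakis, and I. Kontoyiannis, "Pragmatic lossless compression: Fundamental limits and universality," arXiv:2501.10103, 2025.

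[9] J. Rissanen, "Universal coding, information, prediction, and estimation," *IEEE Trans. Inf. Theory*, vol. 30, no. 4, 1984.

[10] L. H. Y. Chen and Q.-M. Shao, "Normal approximation for nonlinear statistics using a concentration inequality approach," *Bernoulli*, vol. 13, no. 2, 2007.

[11] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. I, 3rd ed., and vol. II, 2nd ed. Wiley, 1968 and 1971.
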